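\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nolistsep}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\goto}[1]{\xrightarrow{#1}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\unf}{\mathit{unf}}
\newcommand{\Div}{\mathit{Div}}
\newcommand{\ap}{\mathrel{\triangleright}}
\newcommand{\B}{\mathrel{\mathcal B}}
\newcommand{\Lan}{\mathcal L}
\newcommand{\Obs}{\mathcal O}
\newcommand{\vP}{\vec P}
\newcommand{\vQ}{\vec Q}
\newcommand{\vR}{\vec R}
\newcommand{\allgo}[1]{\stackrel{#1}{\Rrightarrow}}

\title{Full Congruences for Recursion, with and without Divergence}
\author{Claude}
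\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a behavioural preorder determined by finite observations is a full
precongruence for recursion as soon as it is a precongruence for the operators of a language. This
holds for arbitrary recursion in pure tyft languages with finitely many premises per rule, and for
guarded recursion in GSOS languages. It covers the decorated trace and simulation preorders as well
as rooted branching, $\eta$-, delay and weak bisimilarity. For rooted divergence-preserving
branching bisimilarity the same principle holds for guarded recursion, but fails for unguarded
recursion. Within a standard rule format, congruence is restored by the availability of fresh
actions. This proves the conjecture of van Glabbeek, Luttik and Spaninks that this equivalence is a
congruence for full CCS, with finite restrictions and relabellings over an infinite set of names.
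\end{abstract}

\section{Introduction}

Equational reasoning about processes routinely rewrites the body of a recursive definition. Having
shown that $E$ and $E'$ are equivalent for each value of $X$, one replaces the process defined by
$X=E$ by the one defined by $X=E'$. A congruence that justifies this step is called \emph{full}
\cite{vG17}. For operators, congruence properties can be read off from the shape of the transition
rules, and such \emph{congruence formats} exist for most semantics in use
\cite{GV92,Bl95,Fok00,BFG04,vG11,FGW12,FGL19}. They do not cover recursion. Recursion has mostly
been treated one language and one equivalence at a time, following \textsc{Milner} \cite{Mil89};
see \cite{GLS20,RG24}.

\textsc{Van Glabbeek} \cite{vG17} proved that strong bisimilarity is a full congruence in the
tyft/tyxt format, and named the corresponding question for other preorders and for the weak
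bisimilarities as an important open problem. In \cite{vG25} he showed that guarded recursive
equations have unique solutions, and derived full precongruence results for guarded recursion and
the strong bisimulation, ready simulation and simulation preorders. That paper ends by asking for an
extension to branching bisimilarity and other weak equivalences.

The first result below answers these questions for a whole class of semantics at once, without a new
format for any of them. It applies to \emph{positive} languages, with arbitrary recursion, and to
\emph{guarded} languages, the GSOS languages of \cite{vG25}, which may have negative premises. In
both, \emph{every finitely observable preorder that is a precongruence for the operators is a full
precongruence} (Theorem~\ref{thm:finite}).

Divergence is not a finite observation, and here even the case of CCS was open.
\textsc{Van Glabbeek, Luttik \& Spaninks} \cite{GLS20} proved that rooted divergence-preserving
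branching bisimilarity, written $\approx_r$ below, is a full congruence for the finite-state
fragment of CCS. They conjectured that it remains one when parallel composition may occur within
recursion. \textsc{Sun, Jansen, Liu \& Zhang} \cite{SJLZ23} confirmed this for guarded recursion,
and Theorem~\ref{thm:guarded} extends that to all guarded languages in which $\approx_r$ is a
congruence for the operators. For unguarded recursion there is a real obstacle.

\begin{example}\label{ex:counter}
Add to $0$, prefixing and choice a unary operator $T$, with the following rules for all
actions~$\alpha$:
\[\frac{x\goto\alpha y}{T(x)\goto\tau T(y)} \qquad\qquad T(x)\goto\tau 0 .\]
One obtains $T(x)$ by letting $\tau.0$ disable $x$, as in LOTOS, and then hiding all actions.

If $p$ has no infinite path, then $T(p)$ has only finite sequences of $\tau$-steps, and is
divergence-preserving branching bisimilar to $0$. The processes $T(p)$ where $p$ has an infinite
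path are bisimilar to each other: each has a $\tau$-step to another one, has a $\tau$-step to $0$,
and has no other steps than $\tau$-steps into these two classes. So $T(p)$ always has a $\tau$-step
to a process bisimilar to itself, and
\[T(p)+\tau.T(p)\ \approx_r\ T(p)\qquad\text{for all }p.\]
Yet the process $P$ defined by $X=T(X)+\tau.T(X)$ diverges:
$P\goto\tau T(P)\goto\tau T(T(P))\goto\tau\cdots$. The process defined by $X=T(X)$ does not, since
its successors are the processes $T^n(0)$, and these have no infinite paths. Thus $\approx_r$ is not
a full congruence, although it is a congruence for the operators (Proposition~\ref{pr:lean}).
\end{example}

The operator $T$ leaves no action untouched. The second main result, Theorem~\ref{thm:fresh}, shows
that this is the cause of the failure: within a standard format for rooted branching bisimilarity,
recursion preserves $\approx_r$ when enough fresh actions are available to probe the two
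specifications. For CCS three fresh names suffice. This proves the conjecture of \cite{GLS20} for
CCS with infinitely many names, finite restriction sets and finite relabellings
(Corollary~\ref{cor:ccs}). Infinite restrictions and relabellings are covered as long as they leave
three names alone. The case in which they do not is not settled here.

Along the way, Theorem~\ref{thm:rsp} gives a unique-solutions result for branching bisimilarity in
guarded languages.

\section{Languages with recursion}

Fix a set $A$ of actions, containing the internal action $\tau$. The \emph{terms} over a signature
$\Sigma$ of operators with finite arities are generated inductively. They are the variables, the
terms $g(t_1,\dots,t_k)$ with $g\in\Sigma$, and the \emph{recursive calls} $\rec{X|S}$. Here the
\emph{recursive specification} $S$ assigns a term $S_Y$ to each $Y$ in a set $V_S$ of variables,
$X\in V_S$, and the variables of $V_S$ are bound. A language comes with a cardinal bound on the size
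of $V_S$; it may for instance admit only single equations, or only finite or countable
specifications. Terms are taken up to renaming of bound variables, and there are as many variables
as we need. A \emph{process} is a closed term.

The \emph{unfolding} of a recursive call is $\unf(\rec{X|S}):=S_X[\rec{Y|S}/Y]_{Y\in V_S}$. Unfolding
commutes with substitution. For each recursive call $t$ and action $\alpha$, every language has the
rule
\[\frac{\unf(t)\goto\alpha z}{t\goto\alpha z}.\]

\begin{definition}[Positive languages]
A language is \emph{positive} if its other rules have the form
\[\frac{t_1\goto{\beta_1}y_1\quad\cdots\quad t_l\goto{\beta_l}y_l}{g(x_1,\dots,x_k)\goto\alpha t}\]
where $l$ is finite, the variables $x_i$ and $y_j$ are all distinct, $t$ is a recursion-free term
over these variables, and $t_j$ is a recursion-free term over $x_1,\dots,x_k,y_1,\dots,y_{j-1}$. Its
transitions are the provable ones.
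\end{definition}

These are the pure tyft rules of \cite{GV92} with finitely many premises. Lookahead and unguarded
recursion are allowed, and all proofs are finite.

A \emph{GSOS rule} \cite{BIM95} has a conclusion $g(x_1,\dots,x_k)\goto\alpha t$ and premises of the
forms $x_i\goto\beta y$ and ``$x_i$ has no $\beta$-transition''. Again the variables $x_i$ and $y$
are all distinct, and $t$ is a recursion-free term over them. Argument $i$ of $g$ is \emph{tested} if
some rule for $g$ has a premise on $x_i$.

\begin{definition}[Guarded languages \cite{vG25}]
A language is \emph{guarded} if its rules for operators are GSOS rules and it admits only guarded
recursive specifications. Here $S$ is \emph{guarded} if, possibly after repeatedly substituting
bodies $S_Y$ for variables $Y$, each occurrence of a variable of $V_S$ in a body lies within an
untested argument of an operator.
\end{definition}

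In a guarded language let $g(p_1,\dots,p_k)\rightsquigarrow p_i$ if $i$ is tested, and
$p\rightsquigarrow\unf(p)$ if $p$ is a recursive call. By \cite[Theorem~4 and its proof]{vG25}, the
$\rightsquigarrow$-chains from a process $p$ have a finite maximal length $e(p)$, and the rules
determine the transitions of $p$ by induction on $e(p)$.

From now on all languages are positive or guarded. Strong bisimilarity is written $\sim$. It is a
\emph{lean congruence} \cite{vG17}: if $t$ is any term and $\rho,\rho'$ are closed substitutions with
$\rho(x)\sim\rho'(x)$ for all $x$, then $t[\rho]\sim t[\rho']$. Relations on processes extend to open
terms by quantifying over all closed substitutions, and to tuples and specifications componentwise.

\begin{definition}[Full precongruence \cite{vG17}]
A preorder $\sqsubseteq$ on processes is a \emph{full precongruence} if it is a precongruence for the
operators, and $S\sqsubseteq S'$ implies $\rec{X|S}\sqsubseteq\rec{X|S'}$ whenever $X\in V_S=V_{S'}$.
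\end{definition}

It suffices to check this for \emph{closed} specifications, whose bodies have no free variables
outside $V_S$, because other variables can be instantiated first. Throughout the paper, $S$ and $S'$
are closed specifications with the same domain $V$, and
\[P_X:=\rec{X|S},\qquad Q_X:=\rec{X|S'}\qquad(X\in V).\]
A \emph{context} $G,H,K$ is a term whose free variables lie in $V$. For a $V$-tuple $\vR$ of terms,
$G[\vR]$ is the result of substituting $R_X$ for each $X$, and $S[\vR]$ is the tuple of all
$S_X[\vR]$. Thus $\vP\sim S[\vP]$ and $\vQ\sim S'[\vQ]$. Let $S^0_X:=X$ and $S^{n+1}:=S[S^n]$.

\section{Finite unfoldings}

A transition inspects only finitely many levels of a term. This classical observation, familiar from
algebraic semantics \cite{Hen88}, is used here in the following form. The statement $p\ap_n H$ says
that the context $H$ spells out the top $n$ levels of $p$.

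\begin{definition}
Let $p\ap_0 H$ iff $p\sim H[\vP]$. Let $p\ap_{n+1}H$ iff one of the following holds:
\begin{enumerate}[(a)]
\item $p=g(p_1,\dots,p_k)$ and $H=g(H_1,\dots,H_k)$, with $p_i\ap_n H_i$ for all $i$;
\item $p$ is a recursive call and $\unf(p)\ap_n H$;
\item $p$ and $H$ are recursive calls and $\unf(p)\ap_n\unf(H)$.
\end{enumerate}
\end{definition}

As $\sim$ is a congruence that relates recursive calls to their unfoldings,
${\ap_1}\subseteq{\ap_0}$. By induction ${\ap_{n+1}}\subseteq{\ap_n}$. With (a) it follows that,
for recursion-free $t$,
\begin{equation}\label{eq:closed}
\text{if }\sigma(x)\ap_n\sigma'(x)\text{ for all variables $x$ of $t$, then }t[\sigma]\ap_n t[\sigma'].
\end{equation}

\begin{lemma}\label{lem:step}
For each transition $p\goto\alpha p'$ there is a number $d$ with the following property. If
$p\ap_{n+d}H$ and $\vR$ is a tuple of processes, then $H[\vR]\goto\alpha H'[\vR]$ for some $H'$ with
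$p'\ap_n H'$. Moreover:
\begin{enumerate}[(i)]
\item In a positive language, $H'$ can be chosen so that $H\goto\alpha H'$ is itself provable.
\item In a guarded language one can take $d=e(p)+1$. For this $d$, if $p\ap_{n+d}H$ then conversely
each transition $H[\vR]\goto\alpha r$ has $r=H'[\vR]$ for some $H'$ and $p'$ with
$p\goto\alpha p'\ap_n H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be the number of nodes in a proof of $p\goto\alpha p'$, and use induction on that proof.
If $p$ is a recursive call, then (b) or (c) applies. Use the induction hypothesis for
$\unf(p)\goto\alpha p'$, followed in case (c) by the rule for recursion.

Otherwise (a) applies. Let the last rule have premises $t_j\goto{\beta_j}y_j$ for $j=1,\dots,l$ and
target $t$. Let it be instantiated by $\sigma$, with subproofs of sizes $d_j$. Put
$n_j:=n+d_{j+1}+\dots+d_l$ and $\sigma'(x_i):=H_i$, so that $\sigma(x_i)\ap_{n_0}\sigma'(x_i)$.
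Suppose $\sigma'$ has been extended to $y_1,\dots,y_{j-1}$ with $\sigma(v)\ap_{n_{j-1}}\sigma'(v)$
on its domain. By (\ref{eq:closed}) and induction, $t_j[\sigma']\goto{\beta_j}H'_j$ is provable for
some $H'_j$ with $\sigma(y_j)\ap_{n_j}H'_j$. Put $\sigma'(y_j):=H'_j$. After $l$ steps the rule
yields $H\goto\alpha t[\sigma']$, and $p'\ap_n t[\sigma']$ by (\ref{eq:closed}).

(ii) Both directions are shown together, by induction on $e(p)$. If $p$ is a recursive call, apply
the induction hypothesis to $\unf(p)$. Otherwise (a) applies, and the induction hypothesis holds for
$p_i$ and $H_i$ whenever $i$ is tested. In particular $p_i$ and $H_i[\vR]$ then enable the same
actions, so they satisfy the same negative premises. An instance of a positive premise on either side
is matched by one on the other side, with targets $p''$ and $H''[\vR]$ such that $p''\ap_n H''$.
Hence the same rule applies on both sides, and (\ref{eq:closed}) relates the results.
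\end{proof}

\begin{lemma}\label{lem:unfold}
Let $G$ be a context and $n\geq0$.
\begin{enumerate}[(i)]
\item $G[\vP]\ap_n G[S^k]$ for all $k\geq n$.
\item Let $\sqsubseteq$ be a precongruence for the operators that contains $\sim$, and let $\vR$ be a
tuple of processes with $S[\vR]\sqsubseteq\vR$. Then there is an $H$ with $G[\vP]\ap_n H$ and
$H[\vR]\sqsubseteq G[\vR]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on $n$, for all $G$.

(i) For $n=0$ use $S^k[\vP]\sim\vP$ and lean congruence. In the induction step use (a) if $G$ starts
with an operator, and (c) if it is a recursive call. If $G=X$, use (b), as
$\unf(P_X)=S_X[\vP]\ap_{n-1}S_X[S^{k-1}]=S^k_X$.

(ii) For $n=0$ take $H:=G$. Let $n>0$. If $G=g(G_1,\dots,G_k)$, apply $g$ to the contexts obtained
for the $G_i$ and $n-1$. If $G$ is a recursive call, take the context obtained for $\unf(G)$ and use
(b). If $G=X$, take the context $H$ obtained for $S_X$. Then (b) applies, and
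$H[\vR]\sqsubseteq S_X[\vR]\sqsubseteq R_X$.
\end{proof}

\section{Finitely observable preorders}

Consider infinitary Hennessy--Milner logic,
$\varphi::=\bigwedge_{i\in I}\varphi_i\mid\bigvee_{i\in I}\varphi_i\mid\neg\varphi\mid\dia\alpha\varphi$,
with $\top$ the empty conjunction. Its formulas are invariant under $\sim$. A preorder $\sqsubseteq$
\emph{preserves} $\varphi$ if $p\models\varphi$ and $p\sqsubseteq q$ imply $q\models\varphi$.

\begin{definition}[Finite observability]\label{df:obs}
A \emph{finite observation} over a class $\Psi$ of formulas is built from members of $\Psi$ by
modalities $\dia\alpha$, binary conjunctions and arbitrary disjunctions. Given a preorder
$\sqsubseteq$, let $\Obs(\sqsubseteq)$ and $\Obs(\sqsupseteq)$ be the least classes such that, for
$\leq$ either of $\sqsubseteq$ and $\sqsupseteq$, and $\geq$ its inverse,
\begin{itemize}
\item $\Obs(\leq)$ is closed under arbitrary conjunctions,
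\item $\neg\varphi\in\Obs(\leq)$ whenever $\varphi\in\Obs(\geq)$, and
\item each finite observation over $\Obs(\leq)$ that is preserved by $\leq$ belongs to $\Obs(\leq)$.
\end{itemize}
Clearly $\sqsubseteq$ preserves all of $\Obs(\sqsubseteq)$. It is \emph{finitely observable} if,
conversely, $p\sqsubseteq q$ holds whenever $q$ satisfies each formula of $\Obs(\sqsubseteq)$ that
$p$ satisfies.
\end{definition}

\begin{example}\label{ex:obs}
Let $\dia\epsilon\varphi:=\bigvee_n\dia\tau^n\varphi$. Branching bisimilarity is characterised by the
formulas built from conjunction, negation, $\dia\epsilon(\varphi\wedge\dia a\psi)$ for $a\neq\tau$,
and $\dia\epsilon(\varphi\wedge(\psi\vee\dia\tau\psi))$. For its rooted version one adds
$\dia\alpha\varphi$ for such $\varphi$ \cite{FGW12}. Each of these modalities is a finite observation
over its arguments, and each of these formulas is preserved by the equivalence it helps to
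characterise. By induction they all lie in $\Obs$, so both equivalences are finitely observable. The
same argument applies to the characterisations of rooted and unrooted $\eta$-, delay and weak
bisimilarity \cite{FGW12,FG17}, and of rooted stability-respecting branching bisimilarity
\cite{FGL19}. Without negation it applies to the strong and weak trace and simulation preorders.

The failures, readiness, failure trace, ready trace and ready simulation preorders only relate
processes with the same initial actions. So $\dia a\top$ and $\neg\dia a\top$ lie in $\Obs$. Their
characteristic formulas \cite{vG01} are built from these by the first and third clause of
Definition~\ref{df:obs}. Hence they are finitely observable too. No finite branching is assumed in
any of this.
\end{example}

\begin{theorem}\label{thm:finite}
In a positive or guarded language, each finitely observable preorder that is a precongruence for the
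operators is a full precongruence.
\end{theorem}

\begin{proof}
A finitely observable preorder $\sqsubseteq$ contains $\sim$. Let $S\sqsubseteq S'$. Then
$S[\vQ]\sqsubseteq S'[\vQ]\sim\vQ$ and $S'[\vP]\sqsupseteq S[\vP]\sim\vP$. We show for each
$\varphi\in\Obs(\sqsubseteq)$ that
\begin{equation}\label{eq:transfer}
G[\vP]\models\varphi\ \text{ implies }\ G[\vQ]\models\varphi,\quad\text{for all contexts }G,
\end{equation}
and simultaneously the reverse implication for each $\varphi\in\Obs(\sqsupseteq)$. Taking $G=X$ then
gives $P_X\sqsubseteq Q_X$. The proof is by induction along Definition~\ref{df:obs}. Exchanging
$(\sqsubseteq,S,\vP)$ with $(\sqsupseteq,S',\vQ)$ exchanges the two claims, so only the first needs
attention. Conjunctions are immediate, and negations follow from the second claim.

So let $\varphi$ be preserved by $\sqsubseteq$, and be a finite observation over a class $\Psi$ of
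formulas satisfying (\ref{eq:transfer}).

\emph{Claim:} If $\chi$ is a finite observation over $\Psi$ and $p\models\chi$, then there is an $n$
such that $p\ap_n H$ implies $H[\vQ]\models\chi$.

\emph{Proof of claim:} By induction on $\chi$. For $\chi\in\Psi$ take $n=0$: then
$H[\vP]\models\chi$, and (\ref{eq:transfer}) applies. For a binary conjunction take the larger of the
two numbers, and for a disjunction the number of a disjunct that holds. If $\chi=\dia\alpha\chi'$ and
$p\goto\alpha p'\models\chi'$, add the $d$ of Lemma~\ref{lem:step} to the number for $p'$ and $\chi'$.

\emph{Application of the claim:} Let $G[\vP]\models\varphi$, and take $n$ as in the claim.
Lemma~\ref{lem:unfold}(ii), with $\vR=\vQ$, gives an $H$ with $G[\vP]\ap_n H$ and
$H[\vQ]\sqsubseteq G[\vQ]$. Then $H[\vQ]\models\varphi$, and therefore $G[\vQ]\models\varphi$.
\end{proof}

The existing congruence formats are stated for languages without recursion. To apply them, regard
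each closed recursive call as a constant, with its transitions as rules without premises. Thus the
formats of \cite{Bl95,Fok00,BFG04,vG11,FGW12,FGL19} for the semantics of Example~\ref{ex:obs} are
full (pre)congruence formats for positive and for guarded languages.

\section{Divergence}\label{sec:div}

A \emph{$\tau$-path} is a possibly empty sequence of consecutive $\tau$-transitions. It lies
\emph{within} a set if all its states do. Write $p\Rightarrow p'$ if there is a finite $\tau$-path
from $p$ to $p'$. Write $p\goto{(\alpha)}p'$ if $p\goto\alpha p'$, or $\alpha=\tau$ and $p=p'$.

\begin{definition}[\cite{GW96,GLT09}]
A symmetric relation $\B$ is a \emph{branching bisimulation} if $p\B q$ and $p\goto\alpha p'$ imply
$q\Rightarrow q''\goto{(\alpha)}q'$ with $p\B q''$ and $p'\B q'$. It \emph{preserves divergence} if
\begin{enumerate}
\item[(D)] $p_0\B q$ and $p_0\goto\tau p_1\goto\tau\cdots$ imply $q\goto\tau q'$ and $p_k\B q'$ for
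some $q'$ and $k$.
\end{enumerate}
Write $p\approx q$ if a divergence-preserving branching bisimulation relates $p$ and $q$. Write
$p\approx_r q$ if each $p\goto\alpha p'$ is matched by some $q\goto\alpha q'$ with $p'\approx q'$,
and vice versa. Omitting (D) gives \emph{branching bisimilarity} and \emph{rooted branching
bisimilarity}.
\end{definition}

Condition (D) is one of several formulations that give the same relation $\approx$. This relation is
an equivalence and is itself a divergence-preserving branching bisimulation. It has the
\emph{stuttering property}: a $\tau$-path whose ends are equivalent lies within their class. See
\cite{GLT09} or \cite[Section~2]{GLS20}, and \cite{GW96} for branching bisimilarity. Matching a path
step by step, one obtains the following.
\begin{enumerate}
\item[(T)] Let $p\approx q$ and let $\pi$ be a $\tau$-path from $p$ to $p'$. Then there is a
$\tau$-path from $q$ to some $q'\approx p'$, each state of which is equivalent to a state of $\pi$.
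If moreover $p'\goto\alpha p''$, where $\alpha\neq\tau$ or $p''\not\approx p'$, then this path can be
chosen so that $q'\goto\alpha q''\approx p''$ for some $q''$.
\end{enumerate}

\medskip
In the rest of this section $\approx_r$ is a congruence for the operators, and $S\approx_r S'$. Let
$\equiv$ be the least equivalence that contains $\approx$ and all pairs $(G[\vP],G[\vQ])$. An
\emph{exit} of a process $p$ with $\equiv$-class $C$ is a pair $(\alpha,C')\neq(\tau,C)$, with $C'$
an $\equiv$-class, such that $p$ has a $\tau$-path within $C$ followed by an $\alpha$-transition into
$C'$. Let $\Div$ be the set of processes that have an infinite $\tau$-path within their own
$\equiv$-class. By repeated use of (D), $\Div$ is closed under $\approx$.

\begin{lemma}\label{lem:exits}
\begin{enumerate}[(i)]
\item If $G[\vP]\goto\alpha p$, then there are $H$ and $q$ with $p\sim H[\vP]$ and
$G[\vQ]\goto\alpha q\approx H[\vQ]$. In particular $p\equiv q$. The same holds with $\vP$ and $\vQ$
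exchanged.
\item Processes related by $\equiv$ have the same exits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $d$ from Lemma~\ref{lem:step}. As $S[\vQ]\approx_r\vQ$, Lemma~\ref{lem:unfold}(ii) gives a
$K$ with $G[\vP]\ap_d K$ and $K[\vQ]\approx_r G[\vQ]$. Then $K[\vQ]\goto\alpha H[\vQ]$ with
$p\sim H[\vP]$, and $G[\vQ]$ matches this transition.

(ii) For processes related by $\approx$ this follows from (T). By symmetry it remains to show that
each exit of $G[\vP]$ is one of $G[\vQ]$. Use induction on the length of its $\tau$-path, for all
$G$. If the path is empty, apply (i). Otherwise let $G[\vP]\goto\tau p$ be its first step, and take
$H$ and $q$ as in (i). Then $H[\vP]$ has the exit by a shorter path. So $H[\vQ]$ has it, and hence so
does $q$. Since $G[\vQ]\goto\tau q\equiv G[\vQ]$, it is an exit of $G[\vQ]$.
\end{proof}

The next lemma reduces the congruence problem to the production of a single $\tau$-step.

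\begin{lemma}\label{lem:progress}
Suppose that the following holds, and that it also holds with $\vP$ and $\vQ$ exchanged.
\begin{enumerate}
\item[($\dagger$)] If $G[\vP]\in\Div$ and $G[\vQ]\notin\Div$, then there are $G'$ and $q$ with
\[G'[\vP]\in\Div,\qquad G'[\vP]\equiv G[\vP]\qquad\text{and}\qquad G[\vQ]\goto\tau q\sim G'[\vQ].\]
\end{enumerate}
Then $\vP\approx_r\vQ$.
\end{lemma}

\begin{proof}
In ($\dagger$) one has $q\equiv G[\vQ]$, so $q\notin\Div$ and $G'[\vQ]\notin\Div$. Hence ($\dagger$)
applies to $G'$ again. Iterating gives an infinite $\tau$-path from $G[\vQ]$ within its class, which
contradicts $G[\vQ]\notin\Div$. So $G[\vP]\in\Div$ iff $G[\vQ]\in\Div$, for all $G$, and $\Div$ is
closed under $\equiv$.

By Lemma~\ref{lem:exits}(ii), $\equiv$ is a branching bisimulation. To check (D), let $p_0\equiv q$
and $p_0\goto\tau p_1\goto\tau\cdots$. If this path lies within one class, then $q\in\Div$, so
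$q\goto\tau q'\equiv p_0$ for some $q'$. Otherwise $p_0$, and hence $q$, has an exit $(\tau,C')$ with
some $p_k\in C'$. The first step of $q$ towards this exit ends in the class of $p_0$ or that of
$p_k$. Thus ${\equiv}\subseteq{\approx}$. Now apply Lemma~\ref{lem:exits}(i) with $G=X$.
\end{proof}

\section{Guarded recursion}

\begin{theorem}\label{thm:guarded}
In a guarded language, if $\approx_r$ is a congruence for the operators, then it is a full
congruence.
\end{theorem}

\begin{proof}
Let $S\approx_r S'$. By symmetry it suffices to establish ($\dagger$). Let $\ap'_n$ be defined like
$\ap_n$, but from $S'$ and $\vQ$. As $S'[\vP]\approx_r\vP$, Lemma~\ref{lem:unfold}(ii) gives a $K$
with $G[\vQ]\ap'_{e(G[\vQ])+1}K$ and $K[\vP]\approx_r G[\vP]$. So $K[\vP]\in\Div$, and
$K[\vP]\goto\tau r$ for some $r\in\Div$ with $r\equiv G[\vP]$. By Lemma~\ref{lem:step}(ii),
$r=G'[\vP]$ and $G[\vQ]\goto\tau q\sim G'[\vQ]$ for some $G'$ and $q$.
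\end{proof}

Guardedness alone does not give unique solutions in branching semantics: every process $\tau.p$
solves $X=\tau.X$. The remedy of excluding divergence is due to \textsc{Roscoe} \cite{Ros97}.
\textsc{Durier, Hirschkoff \& Sangiorgi} \cite{DHS19} carried it over to weak bisimilarity. Their
idea adapts to the present setting as follows. Call a process \emph{convergent} if no process
reachable from it has an infinite $\tau$-path.

\begin{theorem}[Unique solutions]\label{thm:rsp}
In a guarded language, let $\approx_r$ be a congruence for the operators and let each $P_X$ be
convergent. Then each tuple $\vR$ of processes with $\vR\approx_r S[\vR]$ satisfies
$\vR\approx_r\vP$. The same holds with rooted branching bisimilarity in place of $\approx_r$.
\end{theorem}

\begin{proof}
Let $p\B r$ iff $p$ is convergent, and $p\sim G[\vP]$ and $r\approx G[\vR]$ for some $G$. Given such
$p$, $r$ and $G$, Lemma~\ref{lem:unfold}(ii) yields a $K$ with $G[\vP]\ap_{e(G[\vP])+1}K$ and
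$k:=K[\vR]\approx_r G[\vR]$. By Lemma~\ref{lem:step}(ii), the transitions of $p$ and $k$ match each
other, with equal labels and with targets related by $\B$. Applied to $G=X$, this shows that it
suffices to prove ${\B}\subseteq{\approx}$. We check that $\B$, together with its inverse, is a
divergence-preserving branching bisimulation.

A transition of $p$ is matched by $k$, and hence answered as required by $r\approx k$. For a
transition $r\goto\alpha r'$, use well-founded induction on $p$ along $\goto\tau$. We have
$k\Rightarrow k''\goto{(\alpha)}k'$ with $k''\approx r$ and $k'\approx r'$. If the path to $k''$ is
empty, then $p\goto{(\alpha)}p'\B r'$ for some $p'$. Otherwise it starts with $k\goto\tau k_1$, and
$k_1\approx r$ by the stuttering property. Then $p\goto\tau p_1\B r$ for some $p_1$, and the
induction hypothesis for $p_1$ supplies the rest of the answer.

The same induction shows that $r$ has no infinite $\tau$-path. Otherwise $k$ would have one, starting
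with $k\goto\tau k_1$, and $p\goto\tau p_1\B k_1$ would contradict the induction hypothesis. So (D)
holds vacuously. For rooted branching bisimilarity, read $\approx$ as branching bisimilarity and omit
the verification of (D).
\end{proof}

\section{The branching format}

For unguarded recursion the shape of the rules matters. The format used here is the positive GSOS
case of the rooted branching bisimulation format of \cite{FGW12}, which goes back to
\cite{Bl95,Fok00}.

Suppose each argument of each operator is declared \emph{liquid} or \emph{frozen}. An argument is
\emph{active} if it is liquid and tested. A position in a term is liquid (active) if it is not inside
a recursive call and all arguments above it are liquid (active). A term has only finitely many liquid
positions.

\begin{definition}[Branching format]\label{df:format}
A positive language is in \emph{branching format} if its rules for operators are GSOS rules and, for
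some choice of liquid arguments, the following holds.
\begin{enumerate}[(1)]
\item In the target of a rule, the right-hand sides of premises, and the variables $x_i$ with $i$
liquid, occur only at liquid positions.
\item Each active argument $i$ of an operator $g$ has the \emph{patience rule}
\[\frac{x_i\goto\tau y}{g(x_1,\dots,x_i,\dots,x_k)\goto\tau g(x_1,\dots,y,\dots,x_k)}.\]
\item Each other rule has at most one premise on each liquid argument, and such a premise is not
labelled $\tau$.
\end{enumerate}
\end{definition}

\begin{example}
CCS is in branching format, with the arguments of parallel composition, restriction and relabelling
liquid, and those of prefixing and $+$ frozen. So are the parallel composition, hiding and external
choice of CSP, and the operator $T$ of Example~\ref{ex:counter}, all with liquid arguments. So is
disabling, with only its first argument liquid.
\end{example}

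In this section the language is in branching format. We derive transitions of open terms from
assumptions on their variables, in the manner of \cite{dS85,Ren00}.

\begin{definition}[Graphs]
A \emph{graph} $\Gamma$ consists of a set of variables, a set of \emph{edges} $x\goto\alpha y$
between them, and a subset of the variables, called \emph{roots}, in which no edge ends. A
\emph{$\Gamma$-term} is a term over these variables in which non-roots occur only at liquid
positions. Write $t\goto\alpha_\Gamma t'$ if this transition is provable with the edges of $\Gamma$
as assumptions. A closed substitution $\theta$ \emph{realises} $\Gamma$ if, for each $x$, the
transitions of $\theta(x)$ are exactly the transitions $\theta(x)\goto\alpha\theta(y)$ for edges
$x\goto\alpha y$.
\end{definition}

\begin{lemma}\label{lem:graph}
Let $t$ be a $\Gamma$-term.
\begin{enumerate}[(i)]
\item If $t\goto\alpha_\Gamma t'$, then $t'$ is a $\Gamma$-term.
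\item If $\theta$ realises $\Gamma$, then $t[\theta]\goto\alpha p$ iff $p=t'[\theta]$ for some $t'$
with $t\goto\alpha_\Gamma t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on the proof. A variable is a $\Gamma$-term. A recursive call contains only roots,
and so does its unfolding. If $t=g(t_1,\dots,t_k)$, then all $t_i$ are $\Gamma$-terms and the frozen
ones contain only roots. By condition (1), the other $t_i$ and the targets of the premises are placed
at liquid positions of $t'$.

(ii) For ``if'', apply $\theta$ to the proof. For ``only if'', use induction on the proof of
$t[\theta]\goto\alpha p$. If $t$ is a variable, use that $\theta$ realises $\Gamma$. Otherwise the
premises of the last rule concern arguments of $t$, or $\unf(t)$. Apply the induction hypothesis to
them, and then the same rule.
\end{proof}

For sets $M,M'$ of processes, write $M\allgo\alpha M'$ if each process in $M$ has a $\tau$-path
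within $M$ followed by an $\alpha$-transition into $M'$. If $M=\{q\}$, this says that $q$ itself has
an $\alpha$-transition into $M'$.

\begin{definition}
Let $\nu$ assign a set of processes to each variable of $\Gamma$, and a singleton to each root. Let
$t[\nu]$ be the set of processes obtained from $t$ by replacing each free occurrence of each
variable $x$, independently, by a member of $\nu(x)$. An edge $x\goto\tau y$ is \emph{idle} if $x$ is
not a root and $\nu(x)=\nu(y)$. We say that $\nu$ \emph{follows} $\Gamma$ if
$\nu(x)\allgo\alpha\nu(y)$ for each edge $x\goto\alpha y$ that is not idle. A step
$t\goto\tau_\Gamma t'$ is \emph{idle} if $t'$ arises from $t$ by moving the variable at one active
position along an idle edge. In that case $t'[\nu]=t[\nu]$.
\end{definition}

\begin{lemma}\label{lem:follow}
Let $\nu$ follow $\Gamma$, and let $t\goto\alpha_\Gamma t'$ for a $\Gamma$-term $t$. Then this step
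is idle, or $t[\nu]\allgo\alpha t'[\nu]$.
\end{lemma}

\begin{proof}
By induction on the proof. Note that a term containing only roots has no idle steps, and that $\nu$
maps it to a singleton. If $t$ is a variable, the claim is the assumption on $\nu$. If $t$ is a
recursive call, it contains only roots; use the induction hypothesis and the rule for recursion.

Let $t=g(t_1,\dots,t_k)$. Suppose the last rule is the patience rule for argument $i$. If the step of
$t_i$ is idle, so is that of $t$. Otherwise the patience rule lifts the paths given by the induction
hypothesis.

Suppose the last rule is another one, and let $g(q_1,\dots,q_k)\in t[\nu]$. If the rule has a premise
on a liquid argument $i$, then it has only one, instantiated as $t_i\goto\beta_\Gamma t'_i$ with
$\beta\neq\tau$. By induction $q_i$ has a $\tau$-path within $t_i[\nu]$ to a process $m_i$ that has a
$\beta$-transition into $t'_i[\nu]$. For all other $i$ put $m_i:=q_i$. Running these paths one after
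another, the patience rules give a $\tau$-path within $t[\nu]$ to $g(m_1,\dots,m_k)$. A frozen $t_i$
contains only roots, so by induction $m_i$ matches each premise on it directly. Hence the rule applies
to $g(m_1,\dots,m_k)$, and gives an $\alpha$-transition into $t'[\nu]$.
\end{proof}

For a closed substitution $\rho$ with domain $W$, let $\Gamma(\rho)$ be the following graph. Its roots
are the variables in $W$, and it has a further variable $[p]$ for each process $p$. Extend $\rho$ by
$\rho([p]):=p$. The edges are $x\goto\alpha[p]$ for all variables $x$ and transitions
$\rho(x)\goto\alpha p$. So $\rho$ realises $\Gamma(\rho)$.

\begin{proposition}[Lean congruence]\label{pr:lean}
Let $t$ be a term and $\sigma,\sigma'$ closed substitutions. Suppose that each free variable $x$ of
$t$ either satisfies $\sigma(x)\approx_r\sigma'(x)$, or occurs only at liquid positions and satisfies
$\sigma(x)\approx\sigma'(x)$. Then $t[\sigma]\approx t[\sigma']$. If all variables are of the first
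kind, then $t[\sigma]\approx_r t[\sigma']$.
\end{proposition}

For operators this is known from \cite{FGL19}. The point here is that $t$ may contain recursion.

\begin{proof}
Let $\B$ consist of all pairs $(t[\sigma],t[\sigma'])$ as in the statement. It is symmetric. Given
closed substitutions $\rho\approx_r\rho'$ with domain $W$, put $\nu(x):=\{\rho'(x)\}$ for $x\in W$,
and let $\nu([p])$ be the $\approx$-class of $p$. By (T), $\nu$ follows $\Gamma:=\Gamma(\rho)$. The
pairs in $\B$ are exactly the pairs $(s[\rho],q)$, for such $\rho$ and $\rho'$, with $s$ a
$\Gamma$-term and $q\in s[\nu]$. So $\B$ is a branching bisimulation by Lemmas~\ref{lem:graph}
and~\ref{lem:follow}.

For (D), lift an infinite $\tau$-path from $s[\rho]$ to
$s=s_0\goto\tau_\Gamma s_1\goto\tau_\Gamma\cdots$. Suppose some step is not idle, and let the first
such step start in $s_k$. Then $q\in s_k[\nu]$, and Lemma~\ref{lem:follow} gives a $\tau$-transition
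from $q$ into $s_k[\nu]\cup s_{k+1}[\nu]$. Suppose instead that all steps are idle. Then the variable
$[p]$ at some active position of $s$ moves infinitely often, so $p$ has an infinite $\tau$-path
within its $\approx$-class. By (D) for $\approx$, the subterm of $q$ at that position has a
$\tau$-transition within this class. By patience, $q$ has a $\tau$-transition into $s[\nu]$. Hence
${\B}\subseteq{\approx}$.

If $s$ contains only roots, then Lemma~\ref{lem:follow} matches each transition of $s[\rho]$ by a
single transition of $s[\rho']$. With symmetry this gives the last statement.
\end{proof}

\section{Unguarded recursion}

Let $\Lan$ be a language in branching format that contains $0$, $+$ and prefixing with all actions,
with their CCS rules. It has \emph{width} $N$ if no proof of a transition $t\goto\alpha_\Gamma t'$,
for any $\Gamma$, has more than $N$ leaves.

\begin{definition}[Fresh actions]
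A set $F$ of actions is \emph{fresh} for $S$ and $S'$ if there are a set $A_0\subseteq A\setminus F$
containing $\tau$, and a set $\Sigma_0$ of operators containing $0$ and those in $S$ and $S'$, such
that the following holds for each $g\in\Sigma_0$.
\begin{enumerate}
\item[(F1)] Each rule for $g$ whose premises have labels in $A_0\cup F$ has a target over $\Sigma_0$.
Either all its labels lie in $A_0$, or it has a single premise, and this premise and the conclusion
carry the same label from $F$.
\item[(F2)] For each active argument $i$ of $g$ and each $f\in F$, some rule for $g$ has
$x_i\goto f y$ as its only premise.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:fresh}
Let $S\approx_r S'$ be closed recursive specifications of $\Lan$, and let $F$ be fresh for them.
Suppose that
\begin{enumerate}[(a)]
\item $\Lan$ has finite width $N$ and $|F|>N$, or
\item $\Lan$ admits countably infinite recursive specifications and $F$ is infinite.
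\end{enumerate}
Then $\rec{X|S}\approx_r\rec{X|S'}$ for all $X\in V$.
\end{theorem}

In Theorem~\ref{thm:guarded}, the first step of a divergence of $K[\vP]$ was a step of $K$ alone, and
so was available to $K[\vQ]$. Without guards this step may consume transitions of $\vP$, and the
divergence may be hidden behind those very transitions. The proof below locates a path in $\vP$ that
leads to the divergence. It adds several copies of this path, each ending in its own fresh action.
One step cannot consume all copies, so one fresh action stays reachable through an untouched
occurrence of a variable. The divergence can then be reached in that way, and the transitions that
were consumed can be replaced by transitions of $\vQ$. Fresh actions that signal divergence were used
before, for a different purpose, in \cite{FGL19}.

\begin{proof}
A subset of a fresh set is fresh, so we may take $F$ finite in case (a) and countable in case (b).
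Let $\Lan_0$ be the language with the operators $\Sigma_0$ and those rules for them whose labels all
lie in $A_0$. It is in branching format, with the same active arguments. By (F1) its processes have
the same transitions as in $\Lan$. By Proposition~\ref{pr:lean}, Section~\ref{sec:div} applies to
$\Lan_0$. Below, $\equiv$ and $\Div$ are those of $\Lan_0$, and contexts are over $\Sigma_0$. We use
two observations.
\begin{enumerate}
\item[(O1)] Replacing the subterm at a liquid position of a process by an $\equiv$-equivalent one
gives an $\equiv$-equivalent process. For pairs in $\approx$ this is Proposition~\ref{pr:lean}, and
for pairs $(G[\vP],G[\vQ])$ it holds because contexts compose. By patience it follows that a process
with a member of $\Div$ at an active position is in $\Div$.
\item[(O2)] Let $\Gamma$ be a graph with roots $V$, realised in $\Lan_0$ by a substitution $\eta$
that extends $\vP$. Put $\nu_Q(X):=\{Q_X\}$, and for non-roots $y$ let $\nu_Q(y)$ be the
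$\equiv$-class of $\eta(y)$. Then $\nu_Q$ follows $\Gamma$, by Lemma~\ref{lem:exits}. By (O1) and the
definition of $\equiv$, the set $t[\nu_Q]$ lies in the class of $t[\eta]$, for each $\Gamma$-term $t$
over $\Sigma_0$.
\end{enumerate}
By Lemma~\ref{lem:progress} and symmetry it suffices to establish ($\dagger$). So let
$G[\vP]\in\Div$ and $G[\vQ]\notin\Div$, and let $C$ be their common $\equiv$-class.

\medskip\noindent\emph{Step 1: Unfolding.}
Choose $G[\vP]\goto\tau p$ with $p\in C\cap\Div$. By Lemmas~\ref{lem:step}(i)
and~\ref{lem:unfold}(i), applied in $\Lan_0$, a transition $G[S^n]\goto\tau H$ with $p\sim H[\vP]$ is
provable for some $n$. Put $K:=G[(S')^n]$, so that $K[\vQ]\sim G[\vQ]$. For any tuple $\vR$ of
processes of $\Lan$, Proposition~\ref{pr:lean} and induction on $j$ give
\[S^{j+1}[\vR]=S[S^j[\vR]]\approx_r S[(S')^j[\vR]]\approx_r(S')^{j+1}[\vR].\]
Hence $G[S^n][\vR]\approx_r K[\vR]$, and therefore
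\begin{equation}\label{eq:match}
\text{for each $\vR$ in $\Lan$ there is an $r$ with }K[\vR]\goto\tau r\approx H[\vR].
\end{equation}
Taking $\vR=\vQ$ shows that $H[\vQ]\notin\Div$, for otherwise $G[\vQ]\in\Div$.

\medskip\noindent\emph{Step 2: Locating the divergence.}
Let $\Gamma$ be the forest that unfolds $\vP$. Its variables are the sequences
$(X,\alpha_1,p_1,\dots,\alpha_m,p_m)$ with $P_X\goto{\alpha_1}p_1\cdots\goto{\alpha_m}p_m$, those
with $m=0$ being the roots $X$. An $\alpha$-edge extends a sequence by an $\alpha$-transition. The
map $\eta$ that sends a sequence to its last process, and $X$ to $P_X$, realises $\Gamma$. As
$H[\vP]\in C\cap\Div$, Lemma~\ref{lem:graph} gives
\[H=t_0\goto\tau_\Gamma t_1\goto\tau_\Gamma\cdots\qquad\text{with all }t_j[\eta]\in C.\]
By (O2), all sets $t_j[\nu_Q]$ lie in $C$. If infinitely many of these steps were not idle for
$\nu_Q$, then Lemma~\ref{lem:follow} would give $H[\vQ]\in\Div$. So all steps from some $t_k$ onwards
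are idle, and the variable $w$ at some active position of $t_k$ moves along infinitely many idle
edges. Thus $w$ is not a root, and $\eta(w)\in\Div$. Write
\[w=(Y,\alpha_1,p_1,\dots,\alpha_m,p_m),\qquad\text{where }m\geq1\text{ and }p_m\in\Div.\]

\medskip\noindent\emph{Step 3: The probe.}
Take the graph $\Gamma(\vP)$, formed in $\Lan_0$. For each $f\in F$ add non-roots
$z_{f,1},\dots,z_{f,m}$, an edge $z_{f,i}\goto\alpha[p']$ for each transition $p_i\goto\alpha p'$,
and the edges
\[Y\goto{\alpha_1}z_{f,1}\goto{\alpha_2}\cdots\goto{\alpha_m}z_{f,m}.\]
The resulting graph $\Theta_0$ is realised in $\Lan_0$ by $\theta_0$, where $\theta_0(X):=P_X$,
$\theta_0([p']):=p'$ and $\theta_0(z_{f,i}):=p_i$. Let $\Theta$ be $\Theta_0$ with the further edges
$z_{f,m}\goto f[0]$. It is realised in $\Lan$ by the substitution $\theta$ that differs from
$\theta_0$ only in
\begin{gather*}
\theta(z_{f,m}):=p_m+f.0,\qquad
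\theta(z_{f,i}):=p_i+\alpha_{i+1}.\theta(z_{f,i+1})\quad(i<m),\\
\theta(Y):=P_Y+\sum_{f\in F}\alpha_1.\theta(z_{f,1}).
\end{gather*}
In case (b), a countable sum $\sum_{j\geq0}r_j$ stands for
$\rec{Z_0|\{Z_j=r_j+Z_{j+1}\mid j\geq0\}}$.

Let $t$ be a $\Theta$-term over $\Sigma_0$. By (F1) and induction on proofs, each transition
$t\goto\alpha_\Theta t'$ has $\alpha\in A_0\cup F$ and $t'$ over $\Sigma_0$. If $\alpha\in A_0$, its
proof uses only edges of $\Theta_0$ and rules of $\Lan_0$. We need two more facts.
\begin{enumerate}
\item[(P1)] \emph{For $f\in F$, the term $t$ has an $f$-transition iff $z_{f,m}$ occurs in $t$ at an
active position.}

``If'' follows from (F1) and (F2). ``Only if'' is by induction on the proof. The only variable with
an $f$-edge is $z_{f,m}$. The term $t$ is not a recursive call, since then $\unf(t)$ would contain
only roots. If $t=g(t_1,\dots)$, then by (F1) and induction $z_{f,m}$ occurs at an active position of
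a tested argument. This argument is liquid, because $t$ is a $\Theta$-term, and so it is active.
\item[(P2)] \emph{If $s$ is another such term and $t[\theta]\approx s[\theta]$, then
$t[\theta_0]\approx s[\theta_0]$.}

Delete all transitions with labels in $F$ from the transition system of $\Lan$. The relation
$\approx$ remains a divergence-preserving branching bisimulation, and the processes of $\Lan_0$ are
unaffected. By Lemma~\ref{lem:graph}, the pairs $(t[\theta],t[\theta_0])$ form a strong bisimulation
in the reduced system.
\end{enumerate}

For $f\in F$ define a renaming $h_f$ from $\Gamma$ to $\Theta_0$. It fixes the roots, sends the
prefix of $w$ with $i\geq1$ transitions to $z_{f,i}$, and sends any other variable $y$ to
$[\eta(y)]$. It maps edges to edges, and $\theta_0\circ h_f=\eta$. Applying it to proofs yields
\begin{equation}\label{eq:run}
H=t_0[h_f]\goto\tau_\Theta\cdots\goto\tau_\Theta t_k[h_f],\qquad
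\text{with all }t_j[h_f][\theta_0]\in C.
\end{equation}
By (P1), $t_k[h_f]$ has an $f$-transition. This holds for every $f\in F$.

\medskip\noindent\emph{Step 4: An unused copy.}
By (\ref{eq:match}), with $R_X:=\theta(X)$, and Lemma~\ref{lem:graph}, there is a step
$K\goto\tau_\Theta u$ with $u[\theta]\approx H[\theta]$. Fix a proof of this step. As there is no
lookahead, all sources in this proof contain only roots. So all edges it uses start in roots, and
each non-root in $u$ is the target of such an edge. The proof uses finitely many edges, and at most
$N$ in case (a). Hence there is an $f\in F$ such that
\begin{equation}\label{eq:unused}
\text{none of }z_{f,1},\dots,z_{f,m}\text{ occurs in }u.
\end{equation}
Instantiate (\ref{eq:run}) for this $f$ by $\theta$, and transfer it, with its final $f$-transition,
to $u[\theta]$ by (T). By Lemma~\ref{lem:graph} this gives
\[u=u_0\goto\tau_{\Theta_0}\cdots\goto\tau_{\Theta_0}u_l,\]
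where $u_l$ has an $f$-transition in $\Theta$, and each $u_i[\theta]$ is $\approx$-equivalent to some
$t_j[h_f][\theta]$. By (P2), all $u_i[\theta_0]$ lie in $C$. By (P1), $z_{f,m}$ occurs in $u_l$ at an
active position.

\medskip\noindent\emph{Step 5: The new context.}
Let $\nu_Q$ now be the assignment of (O2) for $\Theta_0$ and $\theta_0$. As $K$ contains only roots,
Lemma~\ref{lem:follow} gives a $\tau$-transition from $K[\vQ]$ into $u[\nu_Q]$. Its target is
$G'[\vQ]$, where the context $G'$ arises from $u$ by replacing each occurrence of a non-root $y$ by
a process $\equiv$-equivalent to $\theta_0(y)$. So $G[\vQ]\goto\tau q\sim G'[\vQ]$ for some $q$.

It remains to show that $G'[\vP]\in C\cap\Div$. For the $f$ of Step~4, put $\nu(X):=\{P_X\}$ and
$\nu(z_{f,i}):=\{p_i\}$. For all remaining variables $y$, let $\nu(y)$ be the $\equiv$-class of
$\theta_0(y)$. Then $\nu$ follows $\Theta_0$. Indeed, an edge from a root or from some $z_{f,i}$ is
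matched by the transition that realises it under $\theta_0$. An edge from a remaining variable ends
in a remaining variable, so Lemma~\ref{lem:exits}(ii) applies to it.

By (\ref{eq:unused}), $G'[\vP]\in u_0[\nu]$. By (O1), all sets $u_i[\nu]$ lie in $C$. So
Lemma~\ref{lem:follow} gives a $\tau$-path within $C$ from $G'[\vP]$ to a member of $u_l[\nu]$. That
process has $p_m\in\Div$ at an active position, so it is in $\Div$ by (O1). Hence
$G'[\vP]\in C\cap\Div$, and ($\dagger$) holds.
\end{proof}

\section{A congruence result for full CCS}

The actions of CCS \cite{Mil89} are $\tau$, the names $a$ and the co-names $\bar a$. Its operators
are $0$, prefixing, $+$, parallel composition, restriction and relabelling. Say that a specification
\emph{leaves a name $f$ alone} if neither $f$ nor $\bar f$ occurs in its prefixes or restriction
sets, and each of its relabellings maps $f$, and no other action, to $f$.

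\begin{corollary}\label{cor:ccs}
Let $S\approx_r S'$ be closed recursive specifications of CCS, and suppose there are three names that
both leave alone. Then $\rec{X|S}\approx_r\rec{X|S'}$ for all $X\in V$.

In particular, consider CCS with infinitely many names, finite restriction sets, relabellings that
move finitely many names, and arbitrary recursion, given either by $\mu X.E$ or by finite recursive
specifications. Rooted divergence-preserving branching bisimilarity is a full congruence for this
language.
\end{corollary}

\begin{proof}
Let $F$ consist of the three names, and let $A_0$ consist of all actions except these names and their
co-names. Let $\Sigma_0$ consist of $0$ and the operators in $S$ and $S'$. A communication rule with a
premise labelled $f\in F$ also has one labelled $\bar f\notin A_0\cup F$, so (F1) does not concern
it. For the other rules (F1) and (F2) are immediate. So $F$ is fresh.

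A CCS rule with a visible conclusion has at most one premise, which is visible. So a proof of a
visible transition has one leaf. A rule whose conclusion is labelled $\tau$ has at most one premise,
or two visible ones. So CCS has width $2$, and Theorem~\ref{thm:fresh}(a) applies.

In the language of the second statement, each closed specification leaves all but finitely many names
alone. Congruence for the operators follows from Proposition~\ref{pr:lean}.
\end{proof}

The same proof applies when CCS is extended with disabling and with hiding of finite sets of actions.
Over a finite set of names, however, this extension can express the operator $T$ of
Example~\ref{ex:counter}, and $\approx_r$ is then not a full congruence. So the freshness hypothesis
cannot be removed from Theorem~\ref{thm:fresh}.

\section{Future work}

Example~\ref{ex:counter} uses disabling, which CCS lacks. It is therefore open whether
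Corollary~\ref{cor:ccs} extends to CCS specifications that leave fewer than three names alone. It
would also be of interest to have Theorem~\ref{thm:fresh} for the divergence-sensitive forms of weak
bisimilarity.

\end{document}
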